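\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\no}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Norm controlled dual limits]{A short proof of the norm controlled dual limit property for nilpotent Lie groups.}
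\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ludwig and Regeiba showed, group by group, that the $C^*$-algebras of the connected nilpotent Lie groups of dimension $\leq5$ have norm controlled dual limits. We give an elementary proof, which works in every dimension. Continuity on the layers of the dual comes from one integration by parts, and the control between the layers from a partition of unity.
\end{abstract}

\maketitle

\section{Introduction.}

Ludwig and Turowska \cite{LT} described the $C^*$-algebras of the Heisenberg and thread-like groups by means of operator fields over their duals. Ludwig and Regeiba \cite{LR} singled out the property behind this description, that of having \emph{norm controlled dual limits}. It has two parts. The Fourier transform must be norm continuous on each of finitely many layers of the dual. Along a sequence that leaves a layer, it must be asymptotically a bounded linear function of its values on the lower layers. The main theorem of \cite{LR} establishes this for the connected nilpotent Lie groups of dimension $\leq5$, through their classification and a separate computation for each group. The two-step groups were treated in \cite{GL}.

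The closest earlier work is that of I.~Belti\c t\u a, D.~Belti\c t\u a and Ludwig \cite{BBL}, who obtained the property in all dimensions. They realize the representations through Pedersen's canonical coordinates on co-adjoint orbits \cite{Pe89} and derive norm continuity from the continuity of traces (see \cite{Pe84}). They then deduce the second part of the property from the first, using Busby invariants, nuclearity, the Choi--Effros lifting theorem \cite{CE76} and Arveson's extension theorem \cite{Ar}. We keep their division of the problem into two steps, but we use none of these tools, and no classification.

Section 2 lists the textbook facts on which the proof rests. In section 3 we show that the first part of the property implies the second. The point is that approximate liftings of finite rank are enough. They are obtained, one layer after the other, by sampling a field at finitely many points. In section 4 we prove norm continuity for the ordinary induced representations. An integration by parts bounds the $L^1$-norm of the column of the kernel at $yP$ by a constant divided by the distance from $0$ to $yP\cdot\ell$. This distance tends to infinity, locally uniformly on a layer, and Schur's test finishes the proof. The result is Theorem \ref{main}.

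Several ingredients are adapted from known ones. Our layers are a variant of the fine stratification of \cite{Pe89}. Lemma \ref{orbit} is a continuous version of the classical parametrization of orbits due to Chevalley, Rosenlicht and Pukanszky \cite[Section 3.1]{CG}. The continuity of Vergne polarizations is studied in \cite{BB} and used in \cite{GL}. The decay of the kernel of a single representation is classical \cite{Ho}, and kernel estimates for particular groups run through \cite{LR}. Lemma \ref{lift} is a standard use of approximate units, and the link between liftings and bounded approximation goes back to work of Ando and of Choi and Effros (see \cite{CE77}). Our control maps have all the properties that the definition requires. We do not claim that they are completely positive, as in \cite{BBL}, or given by closed formulas, as in \cite{LR}.

\section{Preliminaries.}

\subsection{Orbit picture.}
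Let $G=\exp\g$ be a connected, simply connected nilpotent Lie group. Lebesgue measure on $\g$ gives a bi-invariant Haar measure on $G$. For $\ell\in\g^*$ we write $g\cdot\ell=\ell\circ\Ad(g^{-1})$ and $B_\ell(X,Y)=\ell([X,Y])$. A \emph{polarization} at $\ell$ is a subalgebra $\p$ which is maximal isotropic for $B_\ell$. It has codimension $\frac12\operatorname{rank}B_\ell$, and $\chi_\ell(\exp Z)=e^{\mathrm i\ell(Z)}$ is a character of $P=\exp\p$. The following facts are in \cite{CG}, except for the topological part of (O1), which is in \cite{Br}.

\begin{enumerate}[(O1)]
\item The representation $\ind_P^G\chi_\ell$ is irreducible and its class $q(\ell)$ depends only on the orbit $G\cdot\ell$. The map $q$ induces a homeomorphism $\g^*/G\to\wh G$.
\item (Vergne.) If $(\g_j)$ is a flag of ideals of $\g$ with $\dim\g_j=j$, then $\sum_j\{Z\in\g_j: B_\ell(Z,\g_j)=0\}$ is a polarization at $\ell$.
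\item (Pukanszky.) Every polarization satisfies $P\cdot\ell=\ell+\p^\perp$.
\item If $\h$ is an ideal, the stabilizer of $\ell|_\h$ in $G$ is $\exp\{Y\in\g:B_\ell(\h,Y)=0\}$. In particular the stabilizer $G_\ell$ of $\ell$ is contained in $P$.
\item For $f\in C_c^\infty(G)$, the operator $(\ind_P^G\chi_\ell)(f)$ has the kernel
\[(x,y)\mapsto\int_Pf(xpy^{-1})\chi_\ell(p)\,dp,\]
the measures on $G/P$ and $P$ being normalized so that $dg=d\dot x\,dp$.
\end{enumerate}

\subsection{Some standard results.}
Let $A$ be a separable $C^*$-algebra, and choose a representation $\pi_\gamma$ in each class $\gamma\in\wh A$. The Fourier transform of $a\in A$ is the field $\wh a(\gamma)=\pi_\gamma(a)$. For $S\subset\wh A$, let $l^\infty(S)$ be the algebra of bounded operator fields over $S$ with the supremum norm. Put $\rho_S(a)=\wh a|_S$ and $A_S=\rho_S(A)$. For (A1)--(A4) see \cite[\S\S3--4]{Di} and \cite[1.5.4, 4.4.8]{Ped}.

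\begin{enumerate}[({A}1)]
\item The space $\wh A$ is second countable and locally quasi-compact. If $S'\subset S$ are closed, then $A_S$ has spectrum $S$ and the kernel of $A_S\to A_{S'}$ has spectrum $S\setminus S'$. If $A$ is CCR, the inclusion $\ker\pi_\gamma\subset\ker\pi_\omega$ forces $\gamma=\omega$.
\item The function $\gamma\mapsto\no{\wh a(\gamma)}$ is lower semicontinuous, and for $\ve>0$ the set where it is $\geq\ve$ is quasi-compact.
\item If $(e_\lambda)$ is an approximate unit of a closed ideal $J$, then $\no{a-e_\lambda a}\to\no{a+J}$.
\item (Dauns--Hofmann.) The product of a Fourier transform and a bounded continuous function on $\wh A$ is a Fourier transform.
\end{enumerate}

A convergent sequence is \emph{properly converging} if all its cluster points are limits. Its limit set is then closed. Every convergent sequence in $\wh A$ has such a subsequence: by a diagonal argument, choose one which is eventually inside or eventually outside each member of a countable base.

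Finally we need two elementary facts.
\begin{enumerate}[(E1)]
\item The solution of least norm of a solvable linear system depends continuously on the system, as long as the rank of its matrix is constant.
\item (Schur's test.) If $\sup_s\int|k(s,t)|\,dt\leq\alpha$ and $\sup_t\int|k(s,t)|\,ds\leq\beta$, then the operator with kernel $k$ has norm at most $\sqrt{\alpha\beta}$ on $L^2$.
\end{enumerate}

\section{$C^*$-algebras with norm controlled dual limits.}

\begin{definition}[\cite{LR}]\label{ncdl}
Let $A$ be a separable CCR algebra with closed sets
\[\emptyset=S_{-1}\subset S_0\subset\dots\subset S_d=\wh A,\]
where $S_0$ is the set of characters. Suppose that each \emph{layer} $\Gamma_i=S_i\setminus S_{i-1}$ is Hausdorff, and that the $\pi_\gamma$, $\gamma\in\Gamma_i$, act on one Hilbert space $\HH_i$. Let $CB(S_i)\subset l^\infty(S_i)$ consist of the fields that are norm continuous on each layer. Then $A$ has \emph{norm controlled dual limits} if the following two conditions hold.
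\begin{enumerate}
\item For every $a\in A$, the field $\wh a$ is norm continuous on each layer.
\item Every convergent sequence in $\Gamma_i$ with limit set outside $\Gamma_i$ has a properly converging subsequence $(\gamma_k)$ for which there are uniformly bounded linear maps $\sigma_k:CB(S_{i-1})\to\B(\HH_i)$ such that, for all $a\in A$ and $\phi=\wh a|_{S_{i-1}}$,
\[\no{\wh a(\gamma_k)-\sigma_k(\phi)}\to0\quad\text{and}\quad\no{\sigma_k(\phi)^*-\sigma_k(\phi^*)}\to0.\]
\end{enumerate}
\end{definition}

Note that the maps $\sigma_k$ are not allowed to depend on $a$. Throughout this section $A$ is as in the definition, but \emph{only condition (1) is assumed}.

\begin{lemma}\label{lift}
Let $S\subset\wh A$ be closed and let $X$ be a normed space. For every linear contraction $Q:X\to A_S$ of finite rank there is a finite rank operator $\tilde Q:X\to A$ with $\rho_S\tilde Q=Q$ and $\no{\tilde Q}\leq2$.
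\end{lemma}

\begin{proof}
Let $s:Q(X)\to A$ be a linear right inverse of $\rho_S$, and let $(e_\lambda)$ be an approximate unit of $\ker\rho_S$. On the unit sphere of $Q(X)$, which is compact, the functions $b\mapsto\no{(1-e_\lambda)s(b)}$ are $\no s$-Lipschitz and tend to $1$ by (A3). So they converge uniformly, and we can take $\tilde Q=(1-e_\lambda)sQ$ for large $\lambda$.
\end{proof}

\begin{lemma}\label{sample}
Let $S\subset S_i$ be closed. Put $S'=S\cap S_{i-1}$ and $\Gamma=S\setminus S'$, and let $I$ be the kernel of $A_S\to A_{S'}$. Then $I=C_0(\Gamma,\K(\HH_i))$. For every finite set $F\subset I$ and $\ve>0$ there is a finite rank contraction $Q:l^\infty(S)\to I$ with $\no{b-Qb}\leq2\ve$ for all $b\in F$.
\end{lemma}

\begin{proof}
The space $\Gamma=\wh I$ is locally compact and Hausdorff. Condition (1) and (A2), applied to $I$, give $I\subset C_0(\Gamma,\K(\HH_i))$. The values of $I$ at a point of $\Gamma$ form a non-zero closed ideal of $\K(\HH_i)$, so they fill $\K(\HH_i)$. By (A4), $I$ is stable under multiplication by $C_c(\Gamma)$. A partition of unity now shows that $I$ is dense in $C_0(\Gamma,\K(\HH_i))$, hence equal to it.

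The values of the elements of $F$ form a relatively compact subset of $\K(\HH_i)$. So there is a projection $p$ of finite rank with $\no{pb(\gamma)p-b(\gamma)}\leq\ve$ for all $b\in F$ and $\gamma\in\Gamma$. Choose finitely many non-zero functions $h_m\geq0$ in $C_c(\Gamma)$ such that $\sum h_m\leq1$, with equality wherever some $b\in F$ has norm $\geq\ve$, and such that each $b\in F$ oscillates by at most $\ve$ on each $\supp h_m$. Pick $\omega_m\in\supp h_m$ and put
\[Q\phi(\gamma)=\sum_mh_m(\gamma)\,p\,\phi(\omega_m)\,p .\]
This is a contraction of finite rank. For $b\in F$ we have
\[\no{b(\gamma)-Qb(\gamma)}\leq2\ve\sum_m h_m(\gamma)+\ve\Big(1-\sum_m h_m(\gamma)\Big)\leq2\ve.\qedhere\]
\end{proof}

\begin{proposition}\label{approx}
Let $S\subset S_i$ be closed, let $F\subset A$ be finite and let $\ve>0$. There is a finite rank operator $T:l^\infty(S)\to A$ with $\no T\leq3^{i+1}-1$ and
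\[\no{\rho_S(a-T\rho_Sa)}<\ve\qquad(a\in F).\]
\end{proposition}

\begin{proof}
For $i=-1$ take $T=0$. Let $i\geq0$ and keep the notation of Lemma \ref{sample}. By induction there is an operator $T'$ for $S'$, $F$ and $\ve/4$. Define an operator $R$ on $l^\infty(S)$, of norm at most $3^i$, by
\[R\phi=\phi-\rho_ST'(\phi|_{S'}).\]
For $a\in F$, the field $R\rho_Sa$ lies in $A_S$, and its image in $A_{S'}=A_S/I$ has norm $<\ve/4$. So $\no{R\rho_Sa-b_a}<\ve/4$ for some $b_a\in I$. Lemma \ref{sample} gives $Q$ with $\no{b_a-Qb_a}\leq\ve/2$ for all $a\in F$. Lift it by Lemma \ref{lift} and put
\[T\phi=T'(\phi|_{S'})+\tilde QR\phi .\]
Then $\no T\leq3^i-1+2\cdot3^i$ and $\phi-\rho_ST\phi=(1-Q)R\phi$. For $\phi=\rho_Sa$ with $a\in F$, the last field has norm at most $\no{b_a-Qb_a}+2\no{R\rho_Sa-b_a}<\ve$.
\end{proof}

\begin{theorem}\label{auto}
In Definition \ref{ncdl}, condition (1) implies condition (2).
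\end{theorem}

\begin{proof}
Take a sequence in $\Gamma_i$ with a limit $\omega\notin\Gamma_i$, and pass to a properly converging subsequence $(\gamma_k)$. Its limit set $L$ lies in $S_i$. If there were a point $\gamma\in L\cap\Gamma_i$, then (A2) and condition (1) would give
\[\no{\wh a(\omega)}\leq\liminf_k\no{\wh a(\gamma_k)}=\no{\wh a(\gamma)}\qquad(a\in A),\]
and $\omega=\gamma$ by (A1). Hence $L\subset S_{i-1}$.

Let $(a_m)$ be a dense sequence in $A$. Let $T_n$ be given by Proposition \ref{approx} for $S=L$, $F=\{a_1,\dots,a_n\}$ and $\ve=1/n$. The set
\[K_n=\{\gamma\in\wh A:\no{\pi_\gamma(a_m-T_n\rho_La_m)}\geq1/n\text{ for some }m\leq n\}\]
is quasi-compact by (A2) and does not meet $L$. It therefore contains no cluster point of $(\gamma_k)$, and so it contains $\gamma_k$ for only finitely many $k$. Choose $k_1<k_2<\cdots$ such that $\gamma_k\notin K_n$ for $k\geq k_n$. Put $\tau_k=0$ for $k<k_1$, and
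\[\tau_k(\phi)=\pi_{\gamma_k}\big(T_n(\phi|_L)\big)\qquad\text{for }k_n\leq k<k_{n+1},\ \phi\in CB(S_{i-1}).\]
Then $\no{\wh a(\gamma_k)-\tau_k(\wh a|_{S_{i-1}})}\to0$ for each $a=a_m$. As $\no{\tau_k}\leq3^i$, this holds for all $a\in A$. The linear maps $\sigma_k(\phi)=\frac12(\tau_k(\phi)+\tau_k(\phi^*)^*)$ satisfy the same bound and the same limit relation, and $\sigma_k(\phi^*)=\sigma_k(\phi)^*$.
\end{proof}

\begin{remark}
Lemma \ref{sample} also yields the description of $A$ in \cite[Theorem 3.5]{LR}. Consider the bounded fields $\phi$ of compact operators which are norm continuous on the layers, tend to $0$ along every sequence without cluster points, and satisfy $\no{\phi(\gamma_k)-\sigma_k(\phi|_{S_{i-1}})}\to0$ along the subsequences chosen in condition (2). They form a vector space, which contains all Fourier transforms. Let such a $\phi$ vanish on $S_{i-1}$. A sequence in $\Gamma_i$ on which $\no{\phi(\gamma)}\geq\ve>0$ has a convergent subsequence, and its limit set cannot lie outside $\Gamma_i$. Hence $\phi|_{\Gamma_i}\in C_0(\Gamma_i,\K(\HH_i))$, and by Lemma \ref{sample} $\phi$ agrees on $S_i$ with a Fourier transform. Subtracting it and going on to the next layer, we see that every field in this space is a Fourier transform.
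\end{remark}

\section{The $C^*$-algebra of a nilpotent Lie group.}

Let $G=\exp\g$ be simply connected. Fix a basis $X_1,\dots,X_n$ of $\g$ such that the spaces $\g_j=\operatorname{span}\{X_1,\dots,X_j\}$ satisfy $[\g,\g_j]\subset\g_{j-1}$, where $\g_0=0$. We declare this basis orthonormal and use it to normalize the Haar measure.

\subsection{The layers.}
Let $r_{jk}(\ell)$ be the rank of $B_\ell$ on $\g_j\times\g_k$, and put
\begin{equation}\label{layers}
r=\sum_{j,k}r_{jk},\qquad S_i=q(\{\ell\in\g^*:r(\ell)\leq i\}).
\end{equation}
The functions $r_{jk}$ are $G$-invariant, bounded and lower semicontinuous. By (O1) the sets $S_i$ are closed, and $S_i=\wh G$ for large $i$. The set $S_0$ consists of the characters. On a level set of $r$ each $r_{jk}$ is locally constant, since none of them can decrease near a point and their sum is fixed. So $\{r=i\}$ is a finite disjoint union of relatively open invariant sets $\Omega$ on which all the $r_{jk}$ are constant. We fix one such $\Omega$ and put
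\[J=\{j:r_{jn}>r_{j-1,n}\},\qquad D=\{j:r_{jj}>r_{j-1,j-1}\}.\]

\begin{lemma}\label{orbit}
There is a continuous map $g:\Omega\times\g^*\to G$ such that $g(\ell,m)\cdot\ell$ is the only point of $G\cdot\ell$ which agrees with $m$ on all $X_j$, $j\in J$.
\end{lemma}

\begin{proof}
Let $j\notin J$ and $\ell\in\Omega$. By (O4), $\ell|_{\g_{j-1}}$ and $\ell|_{\g_j}$ have the same stabilizer. So two points of an orbit in $\Omega$ which agree on $\g_{j-1}$ agree on $\g_j$. Uniqueness follows by induction on $j$.

For $j\in J$, the system $B_\ell(\g_{j-1},Y)=0$, $B_\ell(X_j,Y)=1$ is solvable and has rank $r_{jn}$. By (E1) it has a solution $Y=Y_j(\ell)$ which is continuous on $\Omega$. Since $\ad Y$ maps $\g_j$ into $\g_{j-1}$, the functional $\ell\circ(\ad Y)^2$ vanishes on $\g_j$. Hence $\exp(tY)\cdot\ell$ agrees with $\ell$ on $\g_{j-1}$ and takes the value $\ell(X_j)+t$ at $X_j$. We can thus adjust the coordinates one at a time. Starting from $\ell_0=\ell$, put $\ell_j=g_j\cdot\ell_{j-1}$, where $g_j=1$ for $j\notin J$ and
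\[g_j=\exp\big((m-\ell_{j-1})(X_j)\,Y_j(\ell_{j-1})\big)\quad\text{for }j\in J.\]
Then $g(\ell,m)=g_n\cdots g_1$ is the required map.
\end{proof}

\subsection{The Fourier transform.}
The even number $r_{jj}$ grows by $0$ or $2$ at each step, so $|D|=r_{nn}/2$. If $j\notin D$, then $r_{j-1,j}=r_{jj}$, that is, the last row of the matrix of $B_\ell$ on $\g_j\times\g_j$ is a combination of the others. By (E1) we can therefore choose, continuously in $\ell\in\Omega$, vectors
\[Z_j(\ell)\in X_j+\g_{j-1}\quad\text{with}\quad B_\ell(Z_j(\ell),\g_j)=0\qquad(j\notin D).\]
These $n-|D|$ vectors are independent and lie in the Vergne polarization $\p_\ell$ of (O2), so they form a basis of it. Put $P_\ell=\exp\p_\ell$. For $s=(s_j)_{j\in D}\in\R^D$ and $u=(u_j)_{j\notin D}$ put
\[E(s)=\prod_{j\in D}\exp(s_jX_j),\qquad p_\ell(u)=\exp\Big(\sum_{j\notin D}u_jZ_j(\ell)\Big),\]
the product being taken in increasing order.

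Merge $s$ and $u$ into one vector $w\in\R^n$. Since $X_j$ is central modulo $\g_{j-1}$, the $j$-th coordinate of $\log(E(s)p_\ell(u))$ is $w_j$ plus a polynomial in $w_{j+1},\dots,w_n$, with coefficients continuous in $\ell$. So $(s,u)\mapsto E(s)p_\ell(u)$ is a bijection onto $G$ with Jacobian $1$. Solving the triangular system, we also see that for compact sets $K\subset\Omega$ and $C\subset G$,
\begin{equation}\label{bounded}
\{(s,u):E(s)p_\ell(u)\in C\text{ for some }\ell\in K\}\quad\text{is bounded.}
\end{equation}
By restricting functions to $E(\R^D)$, we realize $\pi_\ell=\ind_{P_\ell}^G\chi_\ell$ on $L^2(\R^D)$. By (O5), for $f\in C_c^\infty(G)$ the operator $\pi_\ell(f)$ has the kernel
\begin{equation}\label{kernel}
k_\ell^f(s,t)=\int f\big(E(s)p_\ell(u)E(t)^{-1}\big)\chi_\ell(p_\ell(u))\,du .
\end{equation}
As $G$ and $P_\ell$ are unimodular,
\begin{equation}\label{schur}
\int|k_\ell^f(s,t)|\,ds\leq\no f_1,\qquad\int|k_\ell^f(s,t)|\,dt\leq\no f_1 .
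\end{equation}

\subsection{The continuity condition.}

\begin{proposition}\label{cont}
For $a\in C^*(G)$, the operators $\pi_\ell(a)$ are compact and depend norm continuously on $\ell\in\Omega$.
\end{proposition}

\begin{proof}
By density we may take $a=f\in C_c^\infty(G)$. Since $\Omega$ is metrizable, we may let $\ell$ vary in a compact set $K\subset\Omega$. Let $M_N$ be the multiplication by the indicator function of the ball $\{|t|\leq N\}$.

For $\ell\in K$ and $|t|\leq N$, the integrand in \eqref{kernel} is continuous in $(\ell,s,t,u)$. By \eqref{bounded} it vanishes when $(s,u)$ lies outside a fixed bounded set. Hence $\ell\mapsto\pi_\ell(f)M_N$ is a continuous map from $K$ to the Hilbert--Schmidt operators. It remains to show that
\begin{equation}\label{tail}
\lim_{N\to\infty}\ \sup_{\ell\in K}\no{\pi_\ell(f)(1-M_N)}=0 .
\end{equation}

Write $y=E(t)$ and $Wf(x)=\frac{d}{d\tau}f(x\exp\tau W)|_{\tau=0}$. If $W=\Ad(y)Z$ with $Z\in\p_\ell$, then $y^{-1}\exp(\tau W)=\exp(\tau Z)y^{-1}$. An integration by parts on $P_\ell$ in \eqref{kernel} gives
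\[k_\ell^{Wf}(s,t)=-\mathrm i\,\ell(Z)\,k_\ell^f(s,t)=-\mathrm i\,(y\cdot\ell)(W)\,k_\ell^f(s,t).\]
Let $\delta_\ell(t)$ be the norm of the restriction of $y\cdot\ell$ to $\Ad(y)\p_\ell$. We apply \eqref{schur} to $Wf$ and take the supremum over the unit vectors $W\in\Ad(y)\p_\ell$. This gives
\begin{equation}\label{decay}
\delta_\ell(t)\int|k_\ell^f(s,t)|\,ds\leq c_f:=\sum_{j=1}^n\no{X_jf}_1 .
\end{equation}
The number $\delta_\ell(t)$ is the least norm of an extension of that restriction to $\g$. By (O3), these extensions form the set $y\cdot(\ell+\p_\ell^\perp)=yP_\ell\cdot\ell$.

Let $R>0$, and suppose that $\ell\in K$ and $\delta_\ell(t)\leq R$. Then some point $m=yp\cdot\ell$ with $p\in P_\ell$ has norm at most $R$. By Lemma \ref{orbit} we have $m=g(\ell,m)\cdot\ell$, so that
\[g(\ell,m)\in yp\,G_\ell\subset E(t)P_\ell .\]
Thus $E(t)P_\ell$ meets the compact set $C=g(K\times\{\no m\leq R\})$, and by \eqref{bounded} the point $t$ lies in a bounded set depending only on $K$ and $R$. For large $N$ we therefore have $\delta_\ell(t)>R$ whenever $\ell\in K$ and $|t|>N$. Now \eqref{decay}, the second inequality in \eqref{schur} and (E2) give
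\[\no{\pi_\ell(f)(1-M_N)}^2\leq c_f\no f_1/R\qquad(\ell\in K).\]
This proves \eqref{tail}.
\end{proof}

The two halves of the argument can now be put together.

\begin{theorem}\label{main}
Let $G$ be a connected nilpotent Lie group, of dimension $\leq5$ or of any other dimension. Then $C^*(G)$ has norm controlled dual limits.
\end{theorem}

\begin{proof}
Suppose first that $G$ is simply connected. The algebra $C^*(G)$ is separable, and it is CCR by Proposition \ref{cont}. Take the closed sets \eqref{layers}. By (O1) the map $q$ is continuous and open. So the layer $\Gamma_i$ is a finite disjoint union of relatively open sets $q(\Omega)$, and each $\Omega\to q(\Omega)$ is a quotient map. By Lemma \ref{orbit}, the continuous map $\ell\mapsto g(\ell,0)\cdot\ell$ is constant on the orbits in $\Omega$. We obtain in this way a continuous section $c:\Gamma_i\to\g^*$ of $q$. Since $c$ is injective, $\Gamma_i$ is Hausdorff.

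We realize $\gamma\in\Gamma_i$ by $\pi_{c(\gamma)}$. For $i=0$ the set $D$ is empty and $\HH_0=\C$. For $i>0$ it is not empty, and we identify each $L^2(\R^D)$ with $\HH_i=L^2(\R)$ by a fixed unitary operator. Condition (1) of Definition \ref{ncdl} holds by Proposition \ref{cont}, and condition (2) follows from Theorem \ref{auto}.

In general, $C^*(G)$ is a quotient of $C^*(\tilde G)$, where $\tilde G$ is the universal cover of $G$. So it is separable and CCR, and $\wh G$ is a closed subset of the dual of $\tilde G$. Intersect the layers of $\tilde G$ with $\wh G$ and keep the same realizations. The new layers are Hausdorff, the lowest one consists of the characters of $G$, and condition (1) still holds. Theorem \ref{auto} again gives condition (2).
\end{proof}

\end{document}
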